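\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\coprof}{coprof}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\property}[2]{\par\medskip\noindent\textbf{(#1): #2.}\ }

\begin{document}

\title[Adequacy: a short proof]{A short proof of the theorem on adequate
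complete intersection homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alvite and Majadas defined three classes of local homomorphisms that lie between
the complete intersection and the quasi-complete intersection ones. They showed
that the complete intersection, Gorenstein and Cohen-Macaulay properties pass in
both directions along them, under a finiteness hypothesis in one case. We give a
short proof of their theorem, based on a comparison of socles and one polynomial
identity. We then remove the finiteness hypothesis.
\end{abstract}

\maketitle
\setcounter{section}{-1}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note concerns the transfer of the complete intersection property, and of its
usual weakenings, along local homomorphisms of noetherian local rings. Following
Alvite and Majadas \cite{AM}, call a class $\mathcal C$ of such homomorphisms
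\emph{ci-adequate} when every local homomorphism $f\colon A\to B$ satisfies:
\begin{enumerate}
\item[(i)] If two of the assertions ``$A$ is complete intersection'', ``$B$ is
complete intersection'' and ``$f\in\mathcal C$'' are true, so is the third.
\item[(ii)] When $f\in\mathcal C$, either both rings are Gorenstein or neither is.
\item[(iii)] When $f\in\mathcal C$, either both rings are Cohen-Macaulay or
neither is.
\end{enumerate}

Andr\'e-Quillen homology supplies two candidates. Let $l$ be the residue field of
$B$. One says that $f$ is \emph{ci} if $\HH_n(A,B,l)=0$ for $n\geq2$ \cite{Av},
and \emph{qci} if $\HH_n(A,B,l)=0$ for $n\geq3$ \cite{AHS}. The first class
misses some maps between complete intersections. The second satisfies (i), (ii)
and the ascent in (iii) \cite{GS,AHS}, but the descent in (iii) is tied to
\cite[Conjecture 4.2]{AHS}. This led to the intermediate classes \emph{mci},
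\emph{fci} and \emph{rci} of \cite{AM}, whose definitions are recalled in
Sections \ref{sMCI}, \ref{sFCI} and \ref{sRCI}. The main result of that paper,
announced in its introduction and proved in
\cite[2.5, 2.10, 3.6, 3.8, 4.3, 4.5, 4.6]{AM}, is the following.

\begin{mainthm}[Alvite-Majadas]\label{A}
The classes rci and mci are ci-adequate. The class fci satisfies
\textup{(i)}, \textup{(ii)} and the ascent in \textup{(iii)}, and its members
essentially of finite type satisfy the descent in \textup{(iii)}. Moreover,
\begin{gather*}
ci\Rightarrow rci\Rightarrow fci\Rightarrow qci,\qquad
rci\Rightarrow mci\Rightarrow qci,\\
rci\nRightarrow ci,\qquad mci\nRightarrow rci,\qquad qci\nRightarrow fci.
\end{gather*}
\end{mainthm}

The proof in \cite{AM} has two substantial imported ingredients. We replace each
by a direct argument.

The first is the behavior of depth and of the Gorenstein property along a qci
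surjection $R\to S$. Garc\'ia and Soto \cite{GS}, and later Avramov, Henriques
and \c{S}ega \cite[2.4, 2.5]{AHS}, obtain it by computing all the modules
$\Ext^n_R(S,R)$ and using spectral sequences. We observe that, after dividing by
regular elements, $R$ and $S$ have isomorphic nonzero socles. This gives the depth
formula and Gorenstein ascent. For Gorenstein descent it is then enough to extend
one linear map (Theorem \ref{qci}).

The second is a qci map that is not fci. In \cite{AM} it comes from a
characterization of fci surjections by complete intersection dimension, combined
with \cite[Theorem 3.5]{AHS}, which rests on a computation of central elements in
a Yoneda algebra \cite{AGP}. We keep the ring of \cite{AGP,AHS} and use a single
syzygy among its equations instead (Proposition \ref{example}). Complete
intersection dimension no longer appears.

The three classes then need no separate treatment. Each contains the rci maps and
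consists of qci maps, so only Cohen-Macaulay descent depends on the class.
Sections \ref{sMCI}--\ref{sRCI} contain the whole proof of Theorem \ref{A}.
Section \ref{sGEN}, which that proof does not use, settles the case left out in
\cite{AM}.

\begin{mainthm}\label{B}
Every fci homomorphism is mci. Hence the class fci is ci-adequate, and
\[ ci\Rightarrow rci\Rightarrow fci\Rightarrow mci\Rightarrow qci, \]
where the first and third implications are strict.
\end{mainthm}

No result of \cite{AM}, \cite{AHS} or \cite{GS} is used in the proofs. Where we
follow an argument from these papers, we say so.

\section{Preliminaries}

Rings are commutative, and local rings are noetherian unless we say otherwise.
Throughout, $f\colon(A,\fm,k)\to(B,\fn,l)$ is a local homomorphism. Put
$\coprof A=\dim A-\depth A$, which is zero exactly when $A$ is Cohen-Macaulay.
Here is everything we need about Andr\'e-Quillen homology.

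\property{JZ}{Jacobi-Zariski sequence}
Ring homomorphisms $A\to B\to C$ and a $C$-module $M$ give a natural long exact
sequence \cite[5.1]{An}
\[ \cdots\to\HH_n(A,B,M)\to\HH_n(A,C,M)\to\HH_n(B,C,M)\to
\HH_{n-1}(A,B,M)\to\cdots \]

\property{BC}{Base change and related rules}
If $A\to A'$ is flat and $M$ is a $B\otimes_AA'$-module, then
$\HH_n(A,B,M)\cong\HH_n(A',B\otimes_AA',M)$ \cite[4.54]{An}. Homology commutes
with filtered colimits and vanishes in positive degrees on polynomial algebras.
With coefficients in a field, it commutes with extension of that field and is
unchanged by localizing or completing at the corresponding prime
\cite[3.20, 3.35, 3.36, 4.59, 5.27, 10.18]{An}.

\property{RS}{Regular sequences}
For a surjection of local rings $R\to S=R/I$ with residue field $l$, one has
$\HH_0(R,S,l)=0$ and $\HH_1(R,S,l)=I\otimes_Rl$, and every $\HH_n(R,S,l)$ has
finite dimension. The surjection is ci exactly when a regular sequence generates
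$I$ \cite[4.55, 6.1, 6.3, 6.25]{An}.

\property{CI}{Complete intersections}
Let $l$ be any field extension of $k$. Then $A$ is complete intersection exactly
when $\HH_4(A,l,l)=0$ \cite[6.27, 7.4, 17.13]{An}.

\property{K}{Koszul homology}
In the setting of (RS), let $E$ be the Koszul complex on a minimal generating set
of $I$. The surjection is qci exactly when $\HH_1(E)$ is a free $S$-module and the
natural map $\bigwedge_S\HH_1(E)\to\HH_*(E)$ is bijective
\cite[Corollary 3$'$]{BMR}, \cite[4.57]{An}. The rank of $\HH_1(E)$ is then
$\dim_l\HH_2(R,S,l)$ \cite[15.12]{An}.

\property{RF}{Regular factorizations}
A \emph{regular factorization} of $f$ writes $A\to\widehat B$ as a composite
$A\to R\to\widehat B$ of a flat local homomorphism with regular closed fibre and a
surjection. There is always one with $R$ complete, called a \emph{Cohen
factorization} \cite[Theorem 1.1]{AFH}. For any regular factorization the natural
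map $\HH_n(A,B,l)\to\HH_n(R,\widehat B,l)$ is bijective for $n\geq2$
\cite[Lemma 1.7]{Av}. In particular, $A\to R$ is ci.

\property{Fl}{Flat homomorphisms}
If $R\to R'$ is flat and local with closed fibre $F$, then
$\dim R'=\dim R+\dim F$ and $\depth R'=\depth R+\depth F$, and $R'$ is Gorenstein
exactly when $R$ and $F$ are \cite[A.11, 1.2.16, 3.3.15]{BH}. Together with (RF)
and (RS), this shows that the source and target of a ci homomorphism have the same
$\coprof$, and that one is Gorenstein exactly when the other is.

\section{Moderately complete intersection homomorphisms}\label{sMCI}

For a surjection of local rings $R\to S$ with residue field $l$, put
\[ \dd(R,S)=\dim_l\HH_2(R,S,l)-\dim_l\HH_1(R,S,l)+\dim R-\dim S. \]
The conclusions of the next theorem are known; see \cite{GS}, \cite{AHS} and
\cite[2.5, 3.7]{AM}. What we contribute is the proof of (b) and (c). Division by
regular elements also appears in \cite[Lemma 1.4]{AHS}. The relevance of
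Poincar\'e duality in $\HH_*(E)$ goes back to \cite{GS}; we need it in degree one
only.

\begin{thm}\label{qci}
Let $f$ be qci and let $A\to R\to\widehat B$ be a regular factorization. Then:
\begin{enumerate}
\item[(a)] $A$ is complete intersection exactly when $B$ is.
\item[(b)] $\dd(R,\widehat B)=\coprof A-\coprof B\geq0$.
\item[(c)] $A$ is Gorenstein exactly when $B$ is.
\end{enumerate}
\end{thm}

\begin{proof}
By (JZ) we have $\HH_4(A,l,l)\cong\HH_4(B,l,l)$, so (a) follows from (CI). By (RF)
and (Fl), it suffices to prove (b) and (c) for a qci surjection
$(R,\fr,l)\to S=R/I$.

\emph{Reduction.} If $y\in\fr$ is regular on $S$, then $R\to S/yS$ is qci by (JZ)
and (RS). Likewise, if $x\in I$ is regular on $R$, then $R/xR\to S$ is qci.
Counting dimensions in (JZ) shows that $\dd$ is additive on composites of qci
surjections, and $\dd$ vanishes on the quotient by a regular element. So these two
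replacements change neither $\dd$, nor the $\coprof$ of either ring, nor whether
it is Gorenstein. We may therefore assume that $\depth S=0$ and that $I$ consists
of zero-divisors, so that $(0:I)\neq0$.

\emph{Socles.} Let $E$ be the Koszul complex on minimal generators
$a_1,\dots,a_c$ of $I$. Its highest nonzero homology module is $\HH_c(E)=(0:I)$.
By (K), $\HH_*(E)$ is the exterior algebra of a free $S$-module, whose rank must
then be $c$. Hence
\[ \dim_l\HH_2(R,S,l)=c=\dim_l\HH_1(R,S,l)\qquad\text{and}\qquad(0:I)\cong S. \]
The socle of $R$ lies in $(0:I)$, so $\soc R\cong\soc S\neq0$. Thus $\depth R=0$
and
\[ \dd(R,S)=\dim R-\dim S=\coprof R-\coprof S. \]
Since $\dim R\geq\dim S$, this proves (b). If $R$ is Gorenstein, it is artinian
with simple socle. Then so is $S$, which is therefore Gorenstein.

\emph{Descent.} Suppose that $S$ is Gorenstein, hence self-injective, and that
$c\geq1$ (otherwise $R=S$). We claim that every linear map $\varphi\colon\fr\to R$
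is multiplication by an element of $R$. Let $e_1,\dots,e_c$ be the basis of $E_1$
with $\partial e_i=a_i$. Put $\omega=e_1\wedge\dots\wedge e_c$ and
\[ v=\sum_i(-1)^{i-1}\varphi(a_i)\,
e_1\wedge\dots\wedge\widehat{e_i}\wedge\dots\wedge e_c\in E_{c-1}. \]
This is a cycle because $a_i\varphi(a_j)=a_j\varphi(a_i)$. For $u\in E_1$ we have
$u\wedge v=\varphi(\partial u)\omega$, so $\HH_1(E)$ annihilates the class of $v$.
In an exterior algebra of rank $c$, the pairing between degrees $1$ and $c-1$ is
perfect. Hence $v=\partial(r\omega)$ for some $r\in R$, that is,
$\varphi(a_i)=ra_i$ for all $i$. Now $\varphi-r$ induces a map
$\fr/I\to(0:I)\cong S$. It extends to $S$ by self-injectivity, and the claim
follows.

The claim says that $\Ext^1_R(l,R)=0$. By induction on length, every module $M$ of
finite length has $\Ext^1_R(M,R)=0$ and, $\soc R$ being simple, has the same
length as $\Hom_R(M,R)$. So $R/\fr^n$ and $(0:\fr^n)$ have equal lengths. The
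ideals $(0:\fr^n)$ stabilize, hence so do the $\fr^n$. Thus $R$ is artinian with
simple socle, and so it is Gorenstein.
\end{proof}

By (b), for a qci map the integer $\dd(f)=\dd(R,\widehat B)$ is the same for all
regular factorizations.

\begin{defn}[{\cite[3.5]{AM}}]
We call $f$ \emph{moderately complete intersection} (\emph{mci}) when it is qci
and $\dd(f)=0$.
\end{defn}

An equivalent wording by complete intersection defects is offered in
\cite[3.3]{AM}; we have no need of it. By Theorem \ref{qci}(b),
\begin{equation}\label{mci}
f\text{ is mci}\iff f\text{ is qci and }\coprof A=\coprof B.
\end{equation}

\section{Feebly complete intersection homomorphisms}\label{sFCI}

\begin{defn}[{\cite[2.1]{AM}}]\label{defFCI}
We call $f$ \emph{feebly complete intersection} (\emph{fci}) when there are local
homomorphisms $A\to A'\leftarrow Q$, the first one flat, and a maximal ideal
$\fn'$ of $B\otimes_AA'$ lying over the maximal ideals of $B$ and $A'$, whose
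residue field $l'$ satisfies
\[ \HH_n(Q,A',l')=0=\HH_n(Q,B\otimes_AA',l')\qquad\text{for }n\geq2. \]
\end{defn}

The next proof is that of \cite[2.2, 2.10]{AM}, except that a comparison of closed
fibres, as in \cite[Theorem 4.1(a)]{AHS}, replaces the formula for the $\coprof$
of a tensor product.

\begin{prop}\label{fci}
An fci homomorphism is qci. If it is essentially of finite type, it is mci.
\end{prop}

\begin{proof}
By (JZ) for $Q\to A'\to B\otimes_AA'$ and (BC), we get $\HH_n(A,B,l')=0$ for
$n\geq3$. So $f$ is qci.

Suppose that $B=P/I$, where $P$ is a localization of $A[X_1,\dots,X_s]$ at a
prime. Let $P'$ and $B'=P'/IP'$ be the localizations of $P\otimes_AA'$ and
$B\otimes_AA'$ at the primes given by $\fn'$. They are noetherian. The flat maps
$A\to P$ and $A'\to P'$ have regular closed fibres, and the flat maps $P\to P'$
and $B\to B'$ have the same closed fibre. By (Fl),
\[ \coprof A-\coprof B=\coprof P'-\coprof B'=\coprof A'-\coprof B'. \]
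The last difference is zero because $Q\to A'$ and $Q\to B'$ are ci. Now apply
\eqref{mci}.
\end{proof}

The following ring is the one in \cite[Theorem 3.5]{AHS}.

\begin{prop}\label{example}
Let $k$ be any field and
\[ A=k[w,x,y,z]/(w^2,\ wx-y^2,\ wy-xz,\ wz,\ x^2+yz,\ xy,\ z^2). \]
Then $A\to A/xA$ is mci but not fci.
\end{prop}

\begin{proof}
The degree two part of the graded ring $A$ has basis $wx=y^2$, $xz=wy$, $x^2=-yz$.
So $\fm^2=x\fm=y\fm$ and $\fm^3=xy\fm=0$. Thus $A$ has length $8$, while $xA$ and
$yA$ have length $4$. As $xy=0$, it follows that $(0:x)=yA$ and $(0:y)=xA$. Hence
$(0:x)\cong A/xA$, and the map is qci by (K). Both rings are artinian, so it is
mci by \eqref{mci}.

Suppose that it is fci. Then $Q\to A'$ and $Q\to A'/xA'$ are ci. Using a Cohen
factorization of $Q\to A'$, we may assume by (RF) that $A'=Q/J$. Let $\fq$ be the
maximal ideal of $Q$, and lift $w,x,y,z$ to $W,X,Y,Z\in Q$. By (RS), both $J$ and
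$J+XQ$ are generated by regular sequences. These have the same length $r$, because
$x$ is nilpotent.

Write $J=(j_1,\dots,j_r)$. The generators $X,j_1,\dots,j_r$ of $J+XQ$ are not
minimal, so there is a relation $uX=\sum u_ij_i$ in which some coefficient is a
unit. By flatness the annihilator of $x$ in $A'$ is $yA'$, so $u\in YQ+J$. Hence
the unit is one of the $u_i$, and $uX\notin\fq J$. Since $uX\in XYQ+\fq J$, we get
$XY\in J\smallsetminus\fq J$. As $J/J^2$ is free over $A'$, there is a $Q$-linear
map $\theta\colon J\to A'$ with $\theta(XY)=1$. Apply $\theta$ to the identity
\[ W\cdot(XY)=X\cdot(WY-XZ)+Z\cdot(X^2+YZ)-Y\cdot(Z^2), \]
in which all the elements in parentheses belong to $J$. We obtain
$w\in(x,y,z)A'$, and then $w\in(x,y,z)A$ by faithful flatness. This is false,
since $A/(x,y,z)=k[w]/(w^2)$.
\end{proof}

\section{Reasonably complete intersection homomorphisms}\label{sRCI}

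\begin{defn}[{\cite[4.1]{AM}}]
We call $f$ \emph{reasonably complete intersection} (\emph{rci}) when some regular
factorization $A\to R\to\widehat B$ admits a surjection of local rings $Q\to R$
for which $Q\to R$ and $Q\to\widehat B$ are both ci.
\end{defn}

The next proposition is formal. Apart from the use of \eqref{mci}, we argue as in
\cite[4.3, 4.6]{AM}.

\begin{prop}\label{rci}
\leavevmode
\begin{enumerate}
\item[(a)] If $f$ is ci, or if $A$ and $B$ are complete intersections, then $f$ is
rci.
\item[(b)] If $f$ is rci, then it is fci and mci.
\end{enumerate}
\end{prop}

\begin{proof}
(a). Take a Cohen factorization $A\to R\to\widehat B$. If $f$ is ci, then $Q=R$
works by (RF). If $A$ and $B$ are complete intersections, then so is $R$, by
Theorem \ref{qci}(a) applied to $A\to R$. In that case any surjection $Q\to R$
with $Q$ regular works \cite[2.3.3]{BH}.

(b). Take $A'=R$, and let $\fn'$ be the kernel of
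$B\otimes_AR\to\widehat B\to l$. For $n\geq2$ consider
\[ \HH_n(Q,B\otimes_AR,l)\to\HH_n(R,B\otimes_AR,l)\to\HH_n(R,\widehat B,l). \]
The first map is injective by (JZ), since $\HH_n(Q,R,l)=0$. The second is
bijective, since (BC) identifies it with the map in (RF). The composite factors
through $\HH_n(Q,\widehat B,l)=0$. Hence $\HH_n(Q,B\otimes_AR,l)=0$ and $f$ is
fci. It is then qci by Proposition \ref{fci}, and (Fl) gives
\[ \coprof A=\coprof R=\coprof Q=\coprof B. \]
So $f$ is mci by \eqref{mci}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The implications are Propositions \ref{fci} and \ref{rci} and the definition of
mci. The map $k[X]/(X^2)\to k$ is rci by Proposition \ref{rci}(a), and it is not
ci by (RS). The map in Proposition \ref{example} is mci, hence qci, and it is not
fci, hence not rci.

Each of the three classes contains the rci maps, and with them all local
homomorphisms between complete intersections. Each consists of qci maps, so
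Theorem \ref{qci} gives the rest of (i), all of (ii) and the ascent in (iii). The
descent in (iii) holds for mci maps by \eqref{mci}. These include the rci maps and
the fci maps essentially of finite type.
\end{proof}

\section{Removing the finiteness hypothesis}\label{sGEN}

The proof of Proposition \ref{fci} does not extend to arbitrary $f$, because
$B\otimes_AA'$ need not be noetherian. (The related base change results of
\cite{SWS} also assume finiteness.) However, only the inequality $\dd(f)\leq0$ is
missing. We deduce it from Krull's height theorem, applied to an approximation of
an artinian quotient of $B$.

Fix an fci map $f$, with $Q$, $A'$ and $l'$ as in Definition \ref{defFCI}. Let $D$
be an $A$-algebra equipped with an $A$-algebra map $D\to l$. Then $l'$ is a
$D\otimes_AA'$-algebra, and (JZ) and (BC) give an exact sequence, natural in $D$:
\begin{equation}\label{rho}
0\to\HH_2(Q,D\otimes_AA',l')\to\HH_2(A,D,l')
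\xrightarrow{\ \partial_D\ }\HH_1(Q,A',l').
\end{equation}
Write $\rho(D)$ for the rank of $\partial_D$. By a \emph{chart} we mean the
localization of a polynomial $A$-algebra in finitely many variables at the kernel
of an $A$-algebra map to $l$.

\begin{lem}\label{krull}
Let $P$ be a chart and $\fb$ a proper ideal generated by $t$ elements. Then
\[ \dim P-\dim P/\fb\leq t-\rho(P/\fb). \]
\end{lem}

\begin{proof}
Localize the noetherian ring $P\otimes_AA'$ at the kernel of its map to $l'$, and
let $P'$ be the completion. Put $D=P/\fb$ and $D'=P'/\fb P'$. The map $Q\to P'$ is
ci by (JZ) and (BC). So in a Cohen factorization $Q\to Q'\to P'$, the kernel of the
second map is generated by a regular sequence, of length $r=\dim Q'-\dim P'$. With
coefficients in $l'$, (JZ) gives an exact sequence
\[ 0\to\HH_2(Q',D')\to\HH_2(P',D')\to\HH_1(Q',P')\to\HH_1(Q',D')\to
\HH_1(P',D')\to0. \]
By (RF), (BC) and (JZ), its first two terms are isomorphic to those of
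\eqref{rho}. The third has dimension $r$ and the last has dimension at most $t$.
By (RS), the kernel of $Q'\to D'$ thus needs at most $r-\rho(D)+t$ generators.
Krull's theorem gives $\dim P'-\dim D'\leq t-\rho(D)$. The left side equals
$\dim P-\dim D$, because the flat maps $P\to P'$ and $D\to D'$ have the same closed
fibre.
\end{proof}

The equations in the next proof are modeled on the classical construction of flat
extensions with a given residue field \cite[$0_{\mathrm{III}}$.10.3.1]{EGA}.

\begin{lem}\label{approx}
Let $A\to R$ be flat and local with regular closed fibre, where $R$ has residue
field $l$. Let $\fa=(a_1,\dots,a_s)$ be primary to the maximal ideal of $R$. Then
$R/\fa$ is a filtered colimit of $A$-algebras $P/\fb$, with $P$ a chart, each of
which satisfies the following for some $m\geq0$: the ideal $\fb$ is generated by
$m+s$ elements, and
\[ \dim P-\dim P/\fb\geq m+\dim R. \]
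\end{lem}

\begin{proof}
Let $A_1=A[T_1,\dots,T_e]_{(\fm,T)}$, with maximal ideal $\fm_1$. Map it to $R$ by
sending the $T_i$ to lifts of a regular system of parameters of $R/\fm R$. Then
$R/\fm_1R=l$ and $\dim A_1=\dim R$. Also
$\Tor_1^{A_1}(k,R)=\HH_1(T_1,\dots,T_e;R/\fm R)=0$, so $R$ is flat over $A_1$ by
the local criterion.

Take one variable $X_\alpha$ for each $\alpha\in R$, and send $X_\alpha$ to
$\alpha$. Let $U$ be the localization of $A_1[X_\alpha:\alpha\in R]$ at the
preimage of the maximal ideal of $R$. It has a unique maximal ideal but need not be
noetherian. Write $R=U/K$ and $\overline U=U/\fm_1U$.

Well-order the set $R$. Whenever the residue class of $\alpha$ is algebraic over
the field generated over $k$ by the classes of its predecessors, lift its minimal
polynomial to an element $\overline g_\alpha\in\overline U$ that is a monic
polynomial in $X_\alpha$ with coefficients involving only earlier variables. By
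transfinite induction, the $\overline g_\alpha$ generate the maximal ideal of
$\overline U$. Any finitely many of them, in increasing order, form a regular
sequence, because each is monic in a variable absent from the earlier ones.

Since $R$ is flat over $A_1$, the module $K/\fm_1K$ is the maximal ideal of
$\overline U$. So the $\overline g_\alpha$ lift to elements $g_\alpha\in K$ that
generate $K$ modulo $\fm_1K$, and hence modulo $\fm_1^jK$ for every $j$. Lift the
$a_i$ to $b_i\in U$, and let $L$ be the ideal generated by all the $g_\alpha$ and
$b_i$. Choose $N$ with $\fm_1^NR\subseteq\fa$. Then
\[ \fm_1^NU\subseteq K+(b_1,\dots,b_s)\subseteq L+\fm_1^{N+1}U. \]
The ideal $\fm_1^NU$ is finitely generated, so $\fm_1^NU\subseteq L$ by Nakayama's
lemma. It follows that $K\subseteq L$ and $U/L=R/\fa$.

Thus $R/\fa$ is the filtered colimit of the rings $P/\fb$, where $P\subseteq U$ is
the chart on the $T_i$ and finitely many $X_\alpha$, and $\fb$ is generated by
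$b_1,\dots,b_s$ and finitely many of the $g_\alpha$, say $m$, all lying in $P$.
Passing to a cofinal system, we may assume that $\fm_1^NP\subseteq\fb$. The map
$P/\fm_1P\to\overline U$ is faithfully flat, so these $m$ elements form a regular
sequence on $P/\fm_1P$. Therefore
\[ \dim P/\fb\leq\dim P/\fm_1P-m=\dim P-\dim R-m.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $A\to R\to\widehat B$ be a Cohen factorization of the fci map $f$. Put
$c=\dim_l\HH_1(R,\widehat B,l)$ and $h=\dim_l\HH_2(R,\widehat B,l)$. Let
$\fa\subset R$ be generated by $c$ generators of $\ker(R\to\widehat B)$ together
with lifts of a system of parameters of $B$. This is a list of $s=c+\dim B$
elements, and $\dd(f)=\dim R-(s-h)$.

By Definition \ref{defFCI} and \eqref{rho}, the map $\partial_B$ is injective, so
$\rho(B)=h$ by (RF). It factors through $\partial_{R/\fa}$, so
$\rho(R/\fa)\geq h$. Homology commutes with filtered colimits, so some term
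$P/\fb$ in Lemma \ref{approx} has $\rho(P/\fb)\geq h$. For that term, Lemmas
\ref{approx} and \ref{krull} give
\[ m+\dim R\leq\dim P-\dim P/\fb\leq m+s-h. \]
Hence $\dd(f)\leq0$. By Proposition \ref{fci} and Theorem \ref{qci}(b), $f$ is qci
and $\dd(f)\geq0$. So $f$ is mci. The remaining assertions follow from
Theorem \ref{A} and Proposition \ref{example}.
\end{proof}

\end{document}
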